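\documentclass{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbb P}
\newcommand{\bp}{\widehat{\mathbb P}^2}
\newcommand{\bM}{\widehat M}
\newcommand{\linf}{{\ell_\infty}}
\newcommand{\shfO}{\mathcal O}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\tW}{\widetilde W}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}

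\begin{document}

\title[A short proof of the quiver description]
{Perverse coherent sheaves on blow-up:\\
a short proof of the quiver description}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper gives a short proof of the theorem of Nakajima and Yoshioka
\cite[Th.~1.5]{NY1} which describes framed stable perverse coherent
sheaves on the blowup $\bp$ of the projective plane by representations
of a quiver.

We begin with the sheaves in question. Let $C\subset\bp$ be the
exceptional curve and $\linf$ the line at infinity. A {\it framed
sheaf\/} $(E,\Phi)$ consists of a coherent sheaf $E$, locally free near
$\linf$, and an isomorphism
$\Phi\colon E|_\linf\to\shfO_\linf^{\oplus r}$. For an integer $m\ge0$
it is called {\it $m$-stable\/} if
\begin{enumerate}
\item $\Hom(E(-mC),\shfO_C(-1))=0$,
\item $\Hom(\shfO_C,E(-mC))=0$,
\item $E$ has no torsion on $\bp\setminus C$.
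\end{enumerate}
In the terminology of \cite{NY1}, which goes back to Bridgeland
\cite{Br}, this says that $E(-mC)$ is stable perverse coherent. The
theorem identifies these sheaves with the stable representations of
King's quiver \cite{King}, for a stability parameter $\zeta$ depending
on $m$.

The original proof has a geometric part and an algebraic part. The first
constructs a resolution of the diagonal of $\bp$, obtains a monad from
a spectral sequence, and compares maps of monads with maps of sheaves.
The second classifies the stable representations without framing for
two kinds of parameters, by means of Kronecker's normal forms. It then
applies Harder--Narasimhan and Jordan--H\"older filtrations, once to
analyze stability and once to decide when the last map of the monad is
surjective. We know of no other proof; later accounts such as
\cite{Ko,KOS} quote the theorem from \cite{NY1}.

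Our proof rests on two observations. The first is that a representation
amounts to an ordinary ADHM complex on $\proj^2$ together with a
subspace of its middle term, provided a certain map is surjective. The
elementary transformation along $C$ defined by this subspace is a
complex made of the standard exceptional collection of the ruled
surface $\bp$. This embeds the representations, stable or not, as a
full subcategory of the derived category (Proposition~\ref{prop:equiv}).

The second is that, for a representation $Z$ without framing and its
complex $N$, the number $\zeta(Z)$ is a positive combination of
$\chi(N(-mC))$ and $\chi(N(-(m-1)C))$. Its sign can therefore be read
from one long exact sequence (Lemma~\ref{lem:sign}). This single lemma
gives both directions of the comparison of stability conditions.

Thus we need neither a resolution of the diagonal, nor any
classification of representations, nor the two filtrations. We do not
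even have to write down the representations corresponding to the line
bundles on $C$. Apart from elementary homological algebra, the tools
are Serre's duality and vanishing theorems and Hilbert's syzygy
theorem. No result of \cite{NY1} is used, nor is the ADHM description
for $\proj^2$.

Several ingredients come from earlier work. Lemma~\ref{lem:short} is
Beilinson's method \cite{Be}, applied to Orlov's collection on a
projective bundle \cite{Or}. Monads of the shape dual to ours were
introduced by Buchdahl \cite{Bu}, and were used for framed torsion free
sheaves by Bartocci, Bruzzo and Rava \cite{BBR}. The vanishing argument
and the normal form along $\linf$ are the usual ones, see
\cite{Do,King} and \cite[Chap.~2]{Na}. The idea of treating unstable
ADHM data on $\proj^2$ as complexes is due to Drinfeld, see
\cite[\S5]{BFG} and also \cite{JM,Ga}. On the blowup, the case without
framing is deduced from \cite{NY1} in \cite[\S1.3]{NY2}. The idea of
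testing stability against the line bundles on $C$ is from
\cite[\S4]{NY1}, and Proposition~\ref{prop:criterion} is a variant of
the criterion given there, with a different proof. Stability parameters
are read as Euler characteristics in \cite{AK}, and as torsion pairs in
\cite{BKT}, in other settings.

\subsection*{Notations}

We keep the coordinates of \cite{NY1}. Thus
\[
 \bp=\{([z_0:z_1:z_2],[z:w])\in\proj^2\times\proj^1\mid z_1w=z_2z\},
\]
$\linf=\{z_0=0\}$ and $C=\{z_1=z_2=0\}$. The class of a fiber of the
ruling $\pi\colon\bp\to\proj^1$ is $F=\linf-C$. Let $s$ be the section
of $\shfO(C)$ with $z_1=sz$, $z_2=sw$. The canonical bundle is
$\omega=\shfO(C-3\linf)$, and
$\shfO(C)|_C\cong\omega|_C\cong\shfO_C(-1)$. A closed subset disjoint
from $\linf$ has only finitely many points outside $C$.

Let $\bD$ be the bounded derived category of coherent sheaves on $\bp$.
For $E\in\bD$ we write $\mathcal H^q(E)$ for the cohomology sheaves,
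$H^q(E)$ for the hypercohomology, $h^q(E)$ for its dimension, and
$E|_\linf$ for the derived restriction. Vector spaces are complex and
finite dimensional.

\section{ADHM data -- Main result}

\subsection{Preliminary}

A {\it datum\/} $X$ consists of vector spaces $V_0$, $V_1$, $W$ and
linear maps
\[
 B_1,B_2\colon V_1\to V_0,\quad d\colon V_0\to V_1,\quad
 i\colon W\to V_0,\quad j\colon V_1\to W
\]
subject to the relation
\begin{equation}\label{eq:mu}
 B_1dB_2-B_2dB_1+ij=0.
\end{equation}
A homomorphism of data is a triple of linear maps
$(\xi_0,\xi_1,\xi_W)$ commuting with $B_1,B_2,d,i,j$. Data form an
abelian category. We call a datum {\it unframed\/} if $W=0$. For
$\zeta=(\zeta_0,\zeta_1)\in\R^2$ and an unframed datum $Z$ on spaces
$(Z_0,Z_1,0)$, put
\[
 \zeta(Z)=\zeta_0\dim Z_0+\zeta_1\dim Z_1 .
\]

\begin{Definition}
A datum $X$ is {\it $\zeta$-semistable\/} if $\zeta(S)\le0$ for every
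unframed subobject $S$ of $X$, and $\zeta(Q)\ge0$ for every unframed
quotient $Q$ of $X$. It is {\it $\zeta$-stable\/} if moreover equality
occurs only for $S=0$ and $Q=0$.
\end{Definition}

This is \cite[Def.~1.3]{NY1}. Indeed, unframed subobjects are the
invariant pairs of subspaces $(S_0,S_1)$ with $S_1\subset\Ker j$, and
unframed quotients correspond to the invariant pairs $(T_0,T_1)$ with
$\Ima i\subset T_0$.

Take $W=\C^r$ with $r>0$, and $V_0$, $V_1$ with
\begin{equation}\label{eq:dim}
 k=\dim V_1-\dim V_0,\qquad
 n=\frac{\dim V_0+\dim V_1}2-\frac{k^2}{2r}.
\end{equation}
Let $\bM^{\mathrm s}_\zeta(r,k,n)$ be the set of
$\GL(V_0)\times\GL(V_1)$-orbits of $\zeta$-stable data on these spaces,
and $\bM^{\mathrm{ss}}_\zeta(r,k,n)$ the set of $S$-equivalence classes
of $\zeta$-semistable ones. Both are empty if \eqref{eq:dim} has no
solution. For stable data, $S$-equivalence just means lying in the same
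orbit.

\subsection{The statement}

Throughout the paper we fix an integer $m\ge0$ and a parameter $\zeta$
such that
\begin{equation}\label{eq:chamber}
 \lambda:=(m-1)\zeta_0+m\zeta_1>0,\qquad
 \varepsilon:=-\bigl(m\zeta_0+(m+1)\zeta_1\bigr)>0 .
\end{equation}
Solving for $\zeta$, we get
\begin{equation}\label{eq:zeta}
 \zeta_0=-(m+1)\lambda-m\varepsilon<0,\qquad
 \zeta_1=m\lambda+(m-1)\varepsilon .
\end{equation}
The hypothesis in \cite{NY1} is that $\zeta_0<0$ and
$0<\varepsilon\ll1$. It implies \eqref{eq:chamber}, by the formula for
$\zeta_0$.

\begin{Theorem}[Nakajima--Yoshioka]\label{thm:main}
Every $\zeta$-semistable datum is $\zeta$-stable. There is a bijection
from $\bM^{\mathrm s}_\zeta(r,k,n)=\bM^{\mathrm{ss}}_\zeta(r,k,n)$ to
the set of isomorphism classes of $m$-stable framed sheaves $(E,\Phi)$
of rank $r$ with
\[
 (c_1(E),[C])=-k,\qquad
 \int_{\bp}\Bigl(c_2(E)-\frac{r-1}{2r}\,c_1(E)^2\Bigr)=n .
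\]
\end{Theorem}

The bijection is the same map as in \cite{NY1}; see
Remark~\ref{rem:King}.

\section{Complexes of four line bundles}

\subsection{Short complexes}

Consider the line bundles
\begin{align*}
 (L_1,L_2,L_3,L_4)&=
   \bigl(\shfO(-C-F),\ \shfO(-C),\ \shfO,\ \shfO(F)\bigr),\\
 (M_1,M_2,M_3,M_4)&=
   \bigl(\shfO(-C-2F),\ \shfO(-C-F),\ \shfO(-2F),\ \shfO(-F)\bigr).
\end{align*}
A {\it short complex\/} is a complex of the form
\[
 U_1\otimes L_1\longrightarrow
 (U_2\otimes L_2)\oplus(U_3\otimes L_3)\longrightarrow U_4\otimes L_4
\]
in degrees $-1,0,1$, where the $U_p$ are vector spaces.

The pairs of sections $(z,w)$ and $(z_0,s)$ have no common zeros, so we
have exact Koszul sequences
\begin{gather}
 0\to\shfO(-2F)\to\shfO(-F)^{\oplus2}\to\shfO\to0,\label{eq:kos1}\\
 0\to\shfO(-2C-F)\to\shfO(-C-F)\oplus\shfO(-C)\to\shfO\to0.
 \label{eq:kos2}
\end{gather}

\begin{Lemma}[cf.\ \cite{Be,Bu,Or}]\label{lem:short}
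\textup{(1)} The morphisms in $\bD$ between two short complexes are
exactly the chain maps.

\textup{(2)} An object $E\in\bD$ is isomorphic to a short complex if
and only if
\begin{equation}\label{eq:vanish}
 H^q(E\otimes M_p)=0\qquad(q\ne1,\ p=1,2,3,4).
\end{equation}
In this case $\dim U_p=h^1(E\otimes M_p)$.
\end{Lemma}

\begin{proof}
From $\bR\pi_*\shfO=\shfO_{\proj^1}$ and the twists of
$0\to\shfO(-C)\to\shfO\to\shfO_C\to0$ we get
\begin{gather*}
 \bR\pi_*\shfO(C)=\shfO_{\proj^1}\oplus\shfO_{\proj^1}(-1),\qquad
 \bR\pi_*\shfO(-C)=0,\\
 \bR\pi_*\shfO(-2C)=\shfO_{\proj^1}(1)[-1].
\end{gather*}
As $\shfO(F)=\pi^*\shfO_{\proj^1}(1)$, it follows that
\begin{enumerate}
\item[(a)] $\Ext^q(L_p,L_{p'})=0$ if $q>0$ or $p>p'$,
\item[(b)] $\bR\Gamma(L_p\otimes M_{p'})$ is $0$ for $p\ne p'$ and
$\C[-e_p]$ for $p=p'$, where $(e_1,e_2,e_3,e_4)=(2,1,1,0)$.
\end{enumerate}

(1) Consider bounded complexes whose terms are sums of copies of the
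$L_p$. Since the higher $\Ext$ groups between the terms vanish, the
morphisms in $\bD$ between such complexes are the homotopy classes of
chain maps. Between short complexes there are no nonzero homotopies,
again by (a).

(2) By what we have just said, the objects isomorphic to such bounded
complexes form a triangulated subcategory of $\bD$. It contains all
$\shfO(cF)$ and $\shfO(-C+cF)$ by \eqref{eq:kos1}, and then all line
bundles by \eqref{eq:kos2}. Every coherent sheaf on the toric surface
$\bp$ is associated with a finitely generated graded module over
$\C[z_0,s,z,w]$ (\cite[\S3]{Cox}), so it has a finite resolution by
sums of line bundles by the syzygy theorem. Hence the subcategory is
the whole of $\bD$.

So let $E$ be a bounded complex with
$E^q=\bigoplus_pU_p^q\otimes L_p$. A nonzero component $L_p\to L_p$ of
the differential is invertible, and the two summands can be cancelled
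by a homotopy equivalence. We may therefore assume that there is no
such component, as is already the case for a short complex. By (a), the
summands with index at least $p$ form a subcomplex. The successive
quotients of these subcomplexes are $U_p^\bullet\otimes L_p$, with zero
differential. Now (b) gives
\[
 H^q(E\otimes M_p)\cong U_p^{q-e_p}.
\]
Thus \eqref{eq:vanish} holds if and only if each $U_p^\bullet$ is
concentrated in degree $1-e_p$, which means that $E$ is short.
\end{proof}

\subsection{Short complexes as elementary transformations}

Suppose we are given a complex
\begin{equation}\label{eq:linear}
 U_1\otimes\shfO(-\linf)\xrightarrow{\ a=\sum z_\nu a_\nu\ }
 \tW\otimes\shfO\xrightarrow{\ b=\sum z_\nu b_\nu\ }
 U_4\otimes\shfO(\linf),
\end{equation}
where $\nu=0,1,2$, and a subspace $U_3\subset\tW$ with
\begin{equation}\label{eq:between}
 \Ima a_0\subset U_3\subset\Ker b_0 .
\end{equation}
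Let $\mathcal B$ be the kernel of
$\tW\otimes\shfO\to(\tW/U_3)\otimes\shfO_C$. On $C$ we have $a=z_0a_0$
and $b=z_0b_0$. Hence \eqref{eq:linear} has the subcomplex
\begin{equation}\label{eq:elm}
 U_1\otimes\shfO(-\linf)\longrightarrow\mathcal B\longrightarrow
 U_4\otimes\shfO(\linf-C).
\end{equation}

\begin{Lemma}\label{lem:matrix}
The complex \eqref{eq:elm} is short, and every short complex arises in
this way. The chain maps between two complexes \eqref{eq:elm} are the
triples of linear maps $f\colon U_1\to U_1'$, $g\colon\tW\to\tW'$,
$h\colon U_4\to U_4'$ with
\[
 ga=a'f,\qquad b'g=hb,\qquad g(U_3)\subset U_3' .
\]
\end{Lemma}

\begin{proof}
If $\tW=U_2\oplus U_3$, then
$\mathcal B=(U_2\otimes L_2)\oplus(U_3\otimes L_3)$. Regarding $L_2$ as
a subsheaf of $\shfO$ and $L_4$ as a subsheaf of $\shfO(\linf)$, we
have
\begin{gather*}
 \Hom(L_1,L_3)=\Hom(L_2,L_4)=\langle z_0,z_1,z_2\rangle,\\
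 \Hom(L_1,L_2)=\Hom(L_3,L_4)=\langle z_1,z_2\rangle .
\end{gather*}
So the differentials of a short complex are matrices of linear forms
satisfying \eqref{eq:between}. The last assertion follows from
$\Hom(L_2,L_3)=\C$ and $\Hom(L_3,L_2)=0$.
\end{proof}

\subsection{Vanishing of cohomology}

\begin{Lemma}\label{lem:vanish}
Let $E$ be a coherent sheaf which is locally free near $\linf$ and
trivial on $\linf$, possibly of rank $0$. Then $E$ satisfies
\eqref{eq:vanish} if and only if $\Hom(\shfO_C,E)=0$ and $E$ has no
torsion on $\bp\setminus C$.
\end{Lemma}

\begin{proof}
Suppose \eqref{eq:vanish} holds. Then
$\Hom(\shfO(\linf),E)=H^0(E\otimes M_2)=0$. The sheaf $\shfO_C$ and the
skyscraper sheaves $\shfO_y$ are quotients of $\shfO(\linf)$, so they
have no nonzero maps to $E$. The support of the torsion of $E$ misses
$\linf$, hence is finite outside $C$. As $E$ contains no $\shfO_y$, it
has no torsion there.

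For the converse, note that $M_p=\shfO(uC-v\linf)$ with $u\ge0$ and
$v\in\{1,2\}$. Let $G$ be either $E\otimes M_p$ or
${\mathcal H}om(E\otimes M_p,\omega)$. It is locally free near $\linf$,
and $G|_\linf$ is a sum of line bundles of negative degree, namely $-v$
or $v-3$. Hence $H^0(G(-c\linf)|_\linf)=0$ for all $c\ge0$. Therefore a
section of $G$ vanishes to infinite order along $\linf$, and so in a
neighborhood of $\linf$.

The sheaf ${\mathcal H}om(E\otimes M_p,\omega)$ is torsion free, so it
has no nonzero section. Thus $H^2(E\otimes M_p)=0$ by Serre duality. A
section of $E\otimes M_p$ vanishes on $\bp\setminus C$, where $E$ has
no torsion, so it is killed by a power of $s$. But for every $u\ge0$
the map
\[
 s\colon H^0(E(uC-v\linf))\to H^0(E((u+1)C-v\linf))
\]
is injective: its kernel is $\Hom(\shfO_C(u),E)$, and $\shfO_C(u)$ is a
quotient of a sum of copies of $\shfO_C$. Hence $H^0(E\otimes M_p)=0$.
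\end{proof}

\section{Construction: from ADHM data to a complex}

\subsection{The definition of the complex}\label{subsec:def}

For a datum $X$ we put
\[
 \tW=V_1\oplus V_1\oplus W,\qquad
 \tau=\begin{bmatrix}B_2&-B_1&i\end{bmatrix}\colon\tW\to V_0 .
\]
We say that $X$ is {\it generated\/} if $\tau$ is surjective. A
quotient of a generated datum is generated. A $\zeta$-semistable datum
is generated, since $(\Coker\tau,0,0)$ is an unframed quotient of it
and $\zeta_0<0$.

For endomorphisms $A_1$, $A_2$ of $V_1$, consider the matrices
\begin{equation}\label{eq:ab}
 a=\begin{bmatrix}z_1-z_0A_1\\ z_2-z_0A_2\\ z_0j\end{bmatrix},\qquad
 b=\begin{bmatrix}-z_2&z_1&0\end{bmatrix}+z_0\,d\tau .
\end{equation}
Multiplying them, without using \eqref{eq:mu}, we find
\begin{equation}\label{eq:ba}
 ba=z_0z_1(dB_2-A_2)+z_0z_2(A_1-dB_1)+z_0^2\,d\tau a_0 .
\end{equation}
Now let $X$ be generated, and take $A_1=dB_1$, $A_2=dB_2$. Then
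$\tau a_0$ is the left hand side of \eqref{eq:mu}. Hence $ba=0$, and
$U_3=\Ker\tau$ satisfies \eqref{eq:between}. We define $K(X)$ to be the
resulting short complex \eqref{eq:elm}, that is,
\[
 K(X)\colon\quad V_1\otimes\shfO(-\linf)\xrightarrow{\ a\ }
 \Ker\bigl(\tW\otimes\shfO\xrightarrow{\tau}V_0\otimes\shfO_C\bigr)
 \xrightarrow{\ b\ }V_1\otimes\shfO(\linf-C).
\]
It is functorial in $X$. Here $U_1=U_4=V_1$ and $U_2\cong V_0$, so that
\begin{equation}\label{eq:ch}
 \ch K(X)=\dim W+(\dim V_1-\dim V_0)[C]
   -\frac{\dim V_0+\dim V_1}2\,[\mathrm{pt}].
\end{equation}

The restriction of $K(X)$ to $\linf$ is the direct sum of
$W\otimes\shfO_\linf$ and $\dim V_1$ copies of the exact Koszul complex
of $(z_1,z_2)$. Hence $K(X)$ is quasi-isomorphic to a vector bundle
near $\linf$, and we have an isomorphism
\[
 \Phi_X\colon K(X)|_\linf\xrightarrow{\ \cong\ }W\otimes\shfO_\linf ,
\]
natural in $X$. In particular $a$ is generically injective, so
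$\mathcal H^{-1}(K(X))=0$, and the support of $\mathcal H^1(K(X))$
misses $\linf$.

\subsection{Homomorphisms and the inverse construction}

\begin{Proposition}\label{prop:equiv}
\textup{(1)} For generated data $X$, $X'$, the functor $K$ gives a
bijection $\Hom(X,X')\to\Hom_{\bD}(K(X),K(X'))$.

\textup{(2)} Suppose that $E\in\bD$ satisfies \eqref{eq:vanish} and
$E|_\linf\cong W\otimes\shfO_\linf$ for a vector space $W$. Then
$E\cong K(X)$ for a generated datum $X$ on spaces $(V_0,V_1,W)$.
\end{Proposition}

\begin{proof}
(1) By Lemmas~\ref{lem:short}(1) and \ref{lem:matrix}, a morphism
$K(X)\to K(X')$ is a triple $(f,g,h)$. Write $g$ as a $3\times3$ block
matrix. The coefficients of $z_1$, $z_2$ in $ga=a'f$ say that its first
two columns are $(f,0,0)$ and $(0,f,0)$. Those in $b'g=hb$ say that its
first two rows are $(h,0,0)$ and $(0,h,0)$. So $f=h=:\xi_1$ and
$g=\xi_1\oplus\xi_1\oplus\xi_W$.

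Since $\tau$ is surjective, $g(\Ker\tau)\subset\Ker\tau'$ means that
$\tau'g=\xi_0\tau$ for a unique $\xi_0\colon V_0\to V_0'$. This is the
compatibility of $(\xi_0,\xi_1,\xi_W)$ with $B_1$, $B_2$, $i$. Finally
the coefficients of $z_0$ give $\xi_Wj=j'\xi_1$ and
$d'\xi_0\tau=\xi_1d\tau$, whence $d'\xi_0=\xi_1d$. Thus $(f,g,h)$ comes
from a unique homomorphism of data.

(2) By Lemmas~\ref{lem:short}(2) and \ref{lem:matrix} we may assume
that $E$ is a complex \eqref{eq:elm}. Put $V_1=U_1$. On $\linf$ the
complex $E$ agrees with \eqref{eq:linear}. So $b|_\linf$ is surjective,
and its kernel $\mathcal K$ is an extension of $W\otimes\shfO_\linf$ by
$V_1\otimes\shfO_\linf(-1)$. The extension splits, as
$H^1(\shfO_\linf(-1))=0$, and we choose a splitting. Taking sections of
\[
 0\to U_4^*\otimes\shfO_\linf(-1)\to\tW^*\otimes\shfO_\linf
  \to\mathcal K^\vee\to0,
\]
we obtain
$\tW^*\cong H^0(\mathcal K^\vee)=V_1^*z_1\oplus V_1^*z_2\oplus W^*$.
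This identifies $\tW$ with $V_1\oplus V_1\oplus W$ so that the
inclusion of $\mathcal K$ becomes $(v,x)\mapsto(z_1v,z_2v,x)$. Both
$b|_\linf$ and $\begin{bmatrix}-z_2&z_1&0\end{bmatrix}$ are cokernels
of this inclusion. Hence they are equal after an identification of
$U_4$ with $V_1$.

Let $\tau\colon\tW\to V_0:=\tW/U_3$ be the projection, and call its
components $B_2$, $-B_1$, $i$. Call the components of $a_0$
respectively $-A_1$, $-A_2$, $j$. By \eqref{eq:between} we have
$\tau a_0=0$, and $b_0=d\tau$ for some $d\colon V_0\to V_1$. Thus $a$
and $b$ have the form \eqref{eq:ab}. Now $ba=0$ and \eqref{eq:ba} give
$A_1=dB_1$, $A_2=dB_2$, and then $\tau a_0=0$ is the relation
\eqref{eq:mu}. So $E=K(X)$.
\end{proof}

\section{Analysis of stability}

\subsection{Test objects}

The sheaves $\shfO_C(-t-1)$ for $t\ge0$ and the complexes
$\shfO_y[-1]$ for $y\in\bp\setminus\linf$ restrict to $0$ on $\linf$.
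They satisfy \eqref{eq:vanish}, the former because every $M_p$ has
degree $\le0$ on $C$. By Proposition~\ref{prop:equiv}(2) there are
generated unframed data $C_t$, $P_y$ with
\[
 K(C_t)\cong\shfO_C(-t-1),\qquad K(P_y)\cong\shfO_y[-1].
\]
We divide them into two families
\[
 \mathcal T=\{C_t\mid0\le t<m\},\qquad
 \mathcal F=\{C_t\mid t\ge m\}\cup\{P_y\mid y\notin\linf\}.
\]
We write $\Hom(\mathcal T,X)=0$ if no member of $\mathcal T$ has a
nonzero homomorphism to $X$, and use $\Hom(X,\mathcal F)=0$ likewise.
From now on we apply Proposition~\ref{prop:equiv}(1) without comment. A
line bundle on $C$ has no nonzero map to one of smaller degree, nor to
$\shfO_y[-1]$. Hence
\begin{equation}\label{eq:TF}
 \Hom(\mathcal T,\mathcal F)=0 .
\end{equation}
For generated $X$ we have
$\Hom(X,P_y)=\Hom(\mathcal H^1(K(X)),\shfO_y)$. By the end of
\S\ref{subsec:def}, it follows that
\begin{equation}\label{eq:sheaf}
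 K(X)\text{ is a sheaf}\iff
 \Hom(X,P_y)=0\text{ for all }y\notin\linf .
\end{equation}

\subsection{The sign of $\zeta$ on data with $W=0$}

\begin{Lemma}\label{lem:sign}
Let $Z$ be a nonzero unframed datum.

\textup{(1)} If $\Hom(\mathcal T,Z)=0$, then $\zeta(Z)<0$.

\textup{(2)} If $Z$ is generated and $\Hom(Z,\mathcal F)=0$, then
$\zeta(Z)>0$.
\end{Lemma}

\begin{proof}
We may assume that $Z$ is generated in (1) as well. Indeed, if it is
not, then its generated subobject $Z'=(B_1Z_1+B_2Z_1,Z_1,0)$ satisfies
$\zeta(Z)<\zeta(Z')$ because $\zeta_0<0$, and $\zeta(Z')\le0$ by the
generated case.

Put $N=K(Z)$ and $N_t=N(-tC)$. Since $N$ is exact near $\linf$,
multiplication by $z_0$ is an isomorphism $N\cong N(\linf)$ in $\bD$.
In particular $N_t\cong N(tF)$, and \eqref{eq:kos1} gives exact
triangles
\[
 N_{t-2}\to N_{t-1}^{\oplus2}\to N_t\to N_{t-2}[1].
\]
By Lemma~\ref{lem:short}(2), the only hypercohomology of
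$N_0\cong N\otimes M_2$ and of $N_{-1}\cong N\otimes M_4$ is $H^1$, of
dimension $\dim Z_0$ and $\dim Z_1$ respectively. By induction on $t$,
the triangles show that $H^q(N_t)=0$ for $q\ge2$ and $t\ge-1$. They
also show that $\chi(N_t)$ is an affine function of $t$. Moreover
$H^q(N_t)=0$ for $q<0$, as $\mathcal H^{-1}(N)=0$. Therefore
\[
 \chi(N_t)=h^0(N_t)-h^1(N_t)=t\dim Z_1-(t+1)\dim Z_0\qquad(t\ge-1).
\]
Comparing with \eqref{eq:zeta}, we obtain
\begin{equation}\label{eq:key}
 \zeta(Z)=\lambda\,\chi(N_m)+\varepsilon\,\chi(N_{m-1}).
\end{equation}
As $Z\ne0$, the affine function $\chi(N_t)$ is not identically zero, so
the two terms do not both vanish. It is thus enough to show, for $t=m$
and $t=m-1$, that $H^0(N_t)=0$ in case (1) and $H^1(N_t)=0$ in
case (2).

Apply $\bR\!\Hom(\bullet,N)$ to
$0\to\shfO((t-1)C)\to\shfO(tC)\to\shfO_C(-t)\to0$. By Serre duality
$\Ext^2(\shfO_C(-t),N)\cong\Hom(N,\shfO_C(-t-1))^*$. So the long exact
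sequence contains the pieces
\begin{alignat}{2}
 &\Hom(C_{t-1},Z)\to H^0(N_t)\to H^0(N_{t-1})
   &\qquad&(t\ge1),\label{eq:h0}\\
 &H^1(N_t)\to H^1(N_{t-1})\to\Hom(Z,C_t)^*
   &&(t\ge0).\label{eq:h1}
\end{alignat}

(1) We know that $H^0(N_{-1})=H^0(N_0)=0$. The first term of
\eqref{eq:h0} vanishes for $1\le t\le m$. Hence $H^0(N_t)=0$ for
$-1\le t\le m$.

(2) By \eqref{eq:sheaf}, $N$ is a sheaf. Since
$N_t\cong N(t(\linf+F))$ and $\linf+F$ is ample, we have $H^1(N_t)=0$
for $t\gg0$. The last term of \eqref{eq:h1} vanishes for $t\ge m$.
Hence $H^1(N_t)=0$ for $t\ge m-1$, by descending induction.
\end{proof}

\subsection{A criterion for stability}

\begin{Proposition}\label{prop:criterion}
The following conditions on a datum $X$ are equivalent.
\begin{enumerate}
\item[(a)] $X$ is $\zeta$-stable.
\item[(b)] $X$ is $\zeta$-semistable.
\item[(c)] $X$ is generated, and
$\Hom(\mathcal T,X)=0=\Hom(X,\mathcal F)$.
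\item[(d)] $X$ is generated, and $(K(X),\Phi_X)$ is an $m$-stable
framed sheaf.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). We saw in \S\ref{subsec:def} that $X$ is
generated. Let $Z$ be the image of a nonzero homomorphism from a member
of $\mathcal T$ to $X$. As a quotient of that member, $Z$ is unframed
and generated, and $\Hom(Z,\mathcal F)=0$ by \eqref{eq:TF}. So
$\zeta(Z)>0$ by Lemma~\ref{lem:sign}(2), which is impossible for a
subobject of $X$. Next let $Z$ be the image of a nonzero homomorphism
from $X$ to a member of $\mathcal F$. As a subobject of that member,
$Z$ is unframed and $\Hom(\mathcal T,Z)=0$. So $\zeta(Z)<0$ by
Lemma~\ref{lem:sign}(1), which is impossible for a quotient of $X$.

(c)$\Rightarrow$(a). Lemma~\ref{lem:sign}(1) applies to every nonzero
unframed subobject of $X$, and Lemma~\ref{lem:sign}(2) to every nonzero
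unframed quotient.

(c)$\Leftrightarrow$(d). By \eqref{eq:sheaf} we may assume that
$E=K(X)$ is a sheaf. Then (c) says
\begin{alignat*}{2}
 \Hom(E,\shfO_C(-t-1))&=0&\qquad&\text{for }t\ge m,\\
 \Hom(\shfO_C(-t-1),E)&=0&&\text{for }0\le t<m.
\end{alignat*}
By Lemmas~\ref{lem:short}(2) and \ref{lem:vanish}, $E$ has no torsion
outside $C$, and the second vanishing holds automatically for $t=-1$.
For $u\le u'$, the sheaf $\shfO_C(u)$ embeds into $\shfO_C(u')$, and
$\shfO_C(u')$ is a quotient of a sum of copies of $\shfO_C(u)$. Hence
the first line is equivalent to its case $t=m$, and the second to its
case $t=m-1$. These are the conditions (1) and (2) in the introduction,
twisted by $\shfO(mC)$.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion}, semistable data are stable, and
$X\mapsto(K(X),\Phi_X)$ sends them to $m$-stable framed sheaves. By
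\eqref{eq:ch}, the sheaf $K(X)$ has the invariants $k$, $n$ in the
theorem exactly when \eqref{eq:dim} holds.

By Proposition~\ref{prop:equiv}(1) and the naturality of $\Phi_X$, the
isomorphisms $K(X)\to K(X')$ respecting the framings are the
isomorphisms $X\to X'$ with $\xi_W=\operatorname{id}$. These are the
elements of $\GL(V_0)\times\GL(V_1)$ carrying $X$ to $X'$. So the map
is well defined and injective on orbits.

Finally let $(E,\Phi)$ be an $m$-stable framed sheaf. We have
$\Hom(\shfO_C,E)=0$, since $\shfO_C$ is a quotient of a sum of copies
of $\shfO_C(-m)$. By Lemma~\ref{lem:vanish} and
Proposition~\ref{prop:equiv}(2), $E\cong K(X)$ for a generated datum
$X$. We identify $W$ with $\C^r$ by the constant isomorphism
$\Phi\circ\Phi_X^{-1}$, so that $\Phi=\Phi_X$. By
Proposition~\ref{prop:criterion}, $X$ is $\zeta$-stable. So the map is
surjective.
\end{proof}

\begin{Remark}\label{rem:King}
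In \cite{NY1} the sheaf attached to a stable datum $X$ is the
cohomology of King's monad
\[
 \begin{matrix}V_0\otimes\shfO(-F)\\ \oplus\\
   V_1\otimes\shfO(-\linf)\end{matrix}
 \xrightarrow{\ \alpha\ }(V_0\oplus V_0\oplus\tW)\otimes\shfO
 \xrightarrow{\ \beta\ }
 \begin{matrix}V_0\otimes\shfO(\linf)\\ \oplus\\
   V_1\otimes\shfO(F).\end{matrix}
\]
With $\eta=(\eta_1,\eta_2,\eta_3)\in\tW\otimes\shfO$ and
$x=wx_1-zx_2$, its maps are
\begin{align*}
 \alpha(v_0,v_1)&=(zv_0+z_0B_1v_1,\ wv_0+z_0B_2v_1,\ av_1),\\
 \beta(x_1,x_2,\eta)&=(sx+z_0\tau\eta,\ dx+w\eta_1-z\eta_2).
\end{align*}
By \eqref{eq:kos1}, dividing by $\alpha(V_0\otimes\shfO(-F))$ replaces
$(x_1,x_2)$ by $x\in V_0\otimes\shfO(F)$. The equation
$sx+z_0\tau\eta=0$ can be solved for $x$ exactly when
$\eta\in\mathcal B$, and the solution is unique. For this $x$ we have
$s(dx+w\eta_1-z\eta_2)=-b\eta$. Hence the projection to $\eta$ induces
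an isomorphism $\Ker\beta/\Ima\alpha\cong\mathcal H^0(K(X))$, which
respects the framings. So the bijection of Theorem~\ref{thm:main} is
that of \cite{NY1}, and is induced by the same algebraic family of
monads.
\end{Remark}

\end{document}
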